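\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{define}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The energy-critical harmonic oscillator]{The energy-critical harmonic oscillator as a perturbation of the potential-free equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jao's global wellposedness theorem for the energy-critical nonlinear Schr\"odinger equation with potential $\frac12|x|^2$. It covers all dimensions $d\ge3$ and both signs of the nonlinearity, with no symmetry assumption. The lens transform, normalized according to the energy-critical scaling, replaces the potential by the linear term $\frac{is}{1+s^2}w$. This term is negligible on a time interval whose length depends only on the energy, so the spacetime bound for the potential-free equation carries over by a continuity argument. Neither concentration compactness nor induction on energy is needed for the reduction.
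\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge3$. This paper concerns the Cauchy problem
\begin{equation}\label{eq:nls}
\begin{cases}
i\partial_t u=Hu+F(u),\\
u(0)=u_0\in\Sigma,
\end{cases}
\qquad H=-\tfrac12\Delta+\tfrac12|x|^2,\quad F(z)=\mu|z|^{\frac4{d-2}}z,
\end{equation}
where $\mu=1$ (the \emph{defocusing} case) or $\mu=-1$ (the \emph{focusing} case). The associated energy is
\[
E(u)=E_\Delta(u)+\tfrac12\|xu\|_2^2,\qquad
E_\Delta(u)=\int_{\R^d}\tfrac12|\nabla u|^2+\mu\tfrac{d-2}{d}|u|^{\frac{2d}{d-2}}\,dx,
\]
and $\Sigma$ is the space of functions on $\R^d$ for which
\[
\|f\|_\Sigma^2=\|\nabla f\|_2^2+\|xf\|_2^2
\]
is finite. We measure the size of a function on a time interval $I$ by
\[
S_I(u)=\int_I\int_{\R^d}|u(t,x)|^{\frac{2(d+2)}{d-2}}\,dx\,dt.
\]

\begin{define}
A \emph{solution} of \eqref{eq:nls} on an interval $I$ is a function $u\in C(I;\Sigma)$ such that
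\[
u(t)=e^{-i(t-t_0)H}u(t_0)-i\int_{t_0}^te^{-i(t-t')H}F(u(t'))\,dt'\qquad\text{for all }t,t_0\in I.
\]
\end{define}

For energy-subcritical powers, the global theory of such equations goes back to Oh \cite{Oh} and Carles \cite{CarlesHarm,CarlesTime}. At the critical power, the existence time given by the local theory is not controlled by the energy. The same difficulty occurs for the potential-free equation
\begin{equation}\label{eq:free}
i\partial_t v=-\tfrac12\Delta v+F(v),\qquad v(0)=\phi\in\dot H^1(\R^d),
\end{equation}
whose scaling symmetry preserves $E_\Delta$. When $\mu=-1$, equation \eqref{eq:free} has the stationary solution
\[
W(x)=\Bigl(1+\frac{2|x|^2}{d(d-2)}\Bigr)^{-\frac{d-2}2}.
\]
We need only the following part of the scattering conjecture for \eqref{eq:free}.

\begin{conjecture}\label{conj:free}
Let $\phi\in\dot H^1(\R^d)$. If $\mu=-1$, suppose that $E_\Delta(\phi)<E_\Delta(W)$ and $\|\nabla\phi\|_2<\|\nabla W\|_2$. Then \eqref{eq:free} has a unique global solution $v\in C(\R;\dot H^1)$, and
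\[
S_\R(v)\le\Lambda(E_\Delta(\phi))<\infty .
\]
As usual, the function $\Lambda$ is understood to be nondecreasing.
\end{conjecture}

\begin{thm}\label{thm:free}
Conjecture \ref{conj:free} is true for $\mu=1$ and $d\ge3$. For $\mu=-1$ it is true when $d\ge4$, and for radial data when $d=3$.
\end{thm}

\begin{proof}
The defocusing results are in \cite{Bourgain,CKSTT,RV,Visan}, and the focusing ones are in \cite{KM,KVfocus,Dodson}.
\end{proof}

Scattering in the remaining case is the subject of a recent preprint of Su and Zhao \cite{SuZhao}, on which nothing below depends.

Killip, Visan and Zhang \cite{KVZ} solved the defocusing problem \eqref{eq:nls} for radial data, by carrying out the Bourgain--Tao argument in the presence of the potential. Jao \cite{Jao} treated general data and both signs by reducing the problem to Conjecture \ref{conj:free}. Our purpose is to give a simpler proof of his theorem.

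\begin{thm}[Jao]\label{thm:main}
Assume Conjecture \ref{conj:free}. Let $E_0>0$, and let $u_0\in\Sigma$ satisfy $E(u_0)\le E_0$. If $\mu=-1$, suppose in addition that
\begin{equation}\label{eq:threshold}
E_0<E_\Delta(W)\qquad\text{and}\qquad\|\nabla u_0\|_2\le\|\nabla W\|_2 .
\end{equation}
Then \eqref{eq:nls} has a unique global solution, and for every compact interval $I$,
\begin{equation}\label{eq:bound}
S_I(u)\le C(d,E_0)\,(1+|I|).
\end{equation}
\end{thm}

The conjecture is applied only to the data $\phi=u(t_0)$, so Theorem \ref{thm:main} is unconditional in all the cases listed in Theorem \ref{thm:free}.

When $\mu=1$, the energy is controlled by $\|u_0\|_\Sigma$, and \eqref{eq:bound} gives the bound $S_I(u)\le C(|I|,\|u_0\|_\Sigma)$ stated in \cite{Jao}. That notation is used there for $\mu=-1$ as well, but the focusing constant obtained in \cite[Section 6]{Jao} depends, like ours, on the distance from the energy to $E_\Delta(W)$. This dependence cannot be removed.

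\begin{prop}\label{prop:sharp}
Let $\mu=-1$, assume Conjecture \ref{conj:free}, and fix $a>0$ with $\frac2d\|\nabla W\|_2^2<a^2<\|\nabla W\|_2^2$. Then $S_{[-1,1]}(u)$ is unbounded on the set of solutions with $E(u_0)<E_\Delta(W)$ and $\|u_0\|_\Sigma=a$.
\end{prop}

\textbf{Proof outline}. The argument in \cite{Jao} is an induction on energy. It requires a profile decomposition for $e^{-itH}$, approximate solutions for concentrated profiles, a stability theory for \eqref{eq:nls}, and a Palais--Smale condition. The reason for this machinery is that $|x|^2u$ cannot be treated as a small error in \eqref{eq:free}, however short the time interval: its gradient is not controlled by the energy.

We remove this obstacle by a change of variables. If
\begin{equation}\label{eq:lens}
u(t,x)=(\cos t)^{-\frac{d-2}2}\,e^{-\frac i2|x|^2\tan t}\;w\Bigl(\tan t,\frac{x}{\cos t}\Bigr),
\end{equation}
then \eqref{eq:nls} becomes
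\begin{equation}\label{eq:w}
i\partial_sw=-\tfrac12\Delta w+F(w)+\frac{is}{1+s^2}\,w .
\end{equation}
The functions $u$ and $w$ have the same spacetime size, and $\|\nabla w\|_2$ is bounded in terms of $E_0$ for $|s|\le1$. On $[0,\sigma]$, the last term of \eqref{eq:w} is therefore $O(\sigma^2)$ in $L^1_s\dot H^1$, regardless of where or how strongly $u$ concentrates. For $\sigma$ small in terms of $E_0$, we can then compare $w$ with the solution of \eqref{eq:free} that has the same initial data. Energy conservation allows us to repeat this step. Sections \ref{sec:lens} and \ref{sec:proof} contain this argument. Sections \ref{sec:prelim} and \ref{sec:local} collect standard material, and Section \ref{sec:sharp} proves Proposition \ref{prop:sharp}.

Both ingredients are known. Formula \eqref{eq:lens} with the exponent $\frac d2$ in place of $\frac{d-2}2$ is the lens transform of Niederer \cite{Niederer}, applied to NLS by Carles \cite{CarlesLens,CarlesTime} and Tao \cite{TaoLens}. Away from the mass-critical power, it produces a time-dependent coupling constant. Exchanging such a coefficient for a linear term is a familiar step in the study of damped NLS; see, for example, \cite{HM}. Obtaining a uniform existence time by perturbing \eqref{eq:free} is the method of Zhang \cite{Zhang} and Tao--Visan--Zhang \cite{TVZ}, which Jao himself applies to bounded potentials in \cite[Section 8]{Jao}. Our contribution is the observation that together they prove Theorem \ref{thm:main}; we have not found it in the literature. The argument relies on the exact form of the potential, and it does not recover the extension to general potentials of quadratic growth in \cite{Jao2}.

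Apart from Conjecture \ref{conj:free}, we quote the Strichartz estimates, the sharp Sobolev inequality, and the stability theorem for the potential-free equation. No result of \cite{Jao} is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic estimates}

Implicit constants in $\lesssim$ depend only on $d$, and $\langle f,g\rangle=\int f\bar g$. Put
\[
p=\tfrac4{d-2},\quad 2^*=\tfrac{2d}{d-2},\quad 2_*=\tfrac{2d}{d+2},\quad
q=\tfrac{2(d+2)}{d-2},\quad r=\tfrac{2d(d+2)}{d^2+4}.
\]
On $I\times\R^d$ we use the spaces
\[
Z(I)=L^q_{t,x},\qquad S(I)=L^\infty_tL^2_x\cap L^2_tL^{2^*}_x,\qquad N(I)=L^1_tL^2_x+L^2_tL^{2_*}_x .
\]
Thus $S_I(u)=\|u\|_{Z(I)}^q$. Write $Df=(f,\nabla f,xf)$. Since $d\|f\|_2^2\le2\|\nabla f\|_2\|xf\|_2$, the norms $\|Df\|_2$ and $\|f\|_\Sigma$ are equivalent.

We have the pointwise bounds
\begin{equation}\label{eq:pointwise}
|DF(u)|\lesssim|u|^p|Du|,\qquad|F(u)-F(v)|\lesssim(|u|^p+|v|^p)|u-v| .
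\end{equation}
H\"older's inequality, Sobolev embedding and interpolation give
\begin{equation}\label{eq:holder}
\bigl\||u|^pf\bigr\|_{L^2_tL^{2_*}_x}\le\|u\|_Z^p\|f\|_{L^q_tL^r_x},\qquad
\|u\|_Z\lesssim\|Du\|_{L^q_tL^r_x},\qquad\|f\|_{L^q_tL^r_x}\lesssim\|f\|_S .
\end{equation}

\begin{lma}[Strichartz estimates]\label{lma:strichartz}
Let $|I|\le1$, $t_0\in I$, and
\[
u(t)=e^{-i(t-t_0)H}f-i\int_{t_0}^te^{-i(t-t')H}G(t')\,dt'.
\]
Then
\[
\|u\|_{S(I)}\lesssim\|f\|_2+\|G\|_{N(I)},\qquad\|Du\|_{S(I)}\lesssim\|f\|_\Sigma+\|DG\|_{N(I)} .
\]
If the last right-hand side is finite, then $u\in C(\bar I;\Sigma)$.
\end{lma}

\begin{proof}
Mehler's formula \cite{Folland} gives $\|e^{-itH}\|_{L^1\to L^\infty}\lesssim|\sin t|^{-d/2}$, so the first estimate follows from the theorem of Keel and Tao \cite{KT}. The identities
\[
\nabla e^{-itH}=e^{-itH}(\cos t\,\nabla-i\sin t\,x),\qquad
xe^{-itH}=e^{-itH}(\cos t\,x-i\sin t\,\nabla)
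\]
say that $De^{-itH}=e^{-itH}U(t)D$ for a one-parameter group of unitary matrices $U(t)$. Apply the first estimate to $U(-t)Du(t)$, whose forcing term is $U(-t)DG(t)$, to get the second. Continuity follows by density.
\end{proof}

\subsection{Stability for the potential-free equation}

The following theorem is due to Tao and Visan \cite{TV}, with the low-dimensional cases going back to \cite{CKSTT,RV}. We state a special case of the version in \cite[Theorem 3.8]{KVClay}, where the error may lie in any dual Strichartz space; see also \cite[Lemma 3.8]{TVZ}. It holds for both signs of $\mu$. Those references write $\Delta$ for our $\frac12\Delta$, which amounts to a dilation in $x$.

\begin{thm}[Stability]\label{thm:stability}
For all $A,L>0$ there is $\eps(A,L)>0$ with the following property. Let $J\ni0$ be a compact interval, let $\phi\in\dot H^1$, and let $w\in C(J;\dot H^1)$ solve
\[
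i\partial_sw=-\tfrac12\Delta w+F(w)+e
\]
in the Duhamel sense. Suppose that
\[
\|\nabla w\|_{L^\infty(J;L^2)}\le A,\qquad\|w\|_{Z(J)}\le L,
\]
\[
\|\nabla(w(0)-\phi)\|_2+\|\nabla e\|_{L^1(J;L^2)}\le\eps(A,L).
\]
Then the unique solution $v$ of \eqref{eq:free} with $v(0)=\phi$ exists on $J$, and $\|w-v\|_{Z(J)}\le1$.
\end{thm}

\section{Local theory}\label{sec:local}

The results of this section are standard, and we include proofs for completeness. The local existence and uniqueness arguments are those of \cite{CW,Cazenave}; compare \cite[Section 4]{KVZ}.

\begin{prop}[Local wellposedness]\label{prop:lwp}
Let $u_0\in\Sigma$.
\begin{enumerate}
\item Two solutions on the same interval that agree at one time are equal.
\item Problem \eqref{eq:nls} has a solution $u$ on a maximal open interval $(T_-,T_+)\ni0$. On each compact subinterval $I$ we have $Du\in S(I)$, hence $u\in Z(I)$ and $DF(u)\in L^2_tL^{2_*}_x$.
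\item If $T_+<\infty$, then $\|u\|_{Z([t_0,T_+))}=\infty$ for every $t_0\in(T_-,T_+)$.
\end{enumerate}
\end{prop}

\begin{proof}
Throughout, $\eta>0$ is a small constant depending on $d$.

(1) The set of times at which two solutions $u,v$ agree is closed. To see that it is open, let $t_0$ belong to it. The function $g=|u|^p+|v|^p$ is continuous in time with values in $L^{d/2}$. Hence there are $b\in L^\infty(\R^d)$ and a compact relative neighborhood $J$ of $t_0$ on which $\|g(t)-b\|_{d/2}\le\eta$. Estimate $(g-b)(u-v)$ in $L^2_tL^{2_*}_x$ and $b(u-v)$ in $L^1_tL^2_x$. Lemma \ref{lma:strichartz} and \eqref{eq:pointwise} then give
\[
\|u-v\|_{S(J)}\lesssim(\eta+|J|\,\|b\|_\infty)\,\|u-v\|_{S(J)} .
\]
This norm is finite because $\Sigma\subset L^2\cap L^{2^*}$, so it vanishes when $J$ is short enough.

(2) Choose an interval around $0$ on which $\|De^{-itH}u_0\|_{L^q_tL^r_x}\le\eta$. The set $\{u:\|Du\|_{L^q_tL^r_x}\le2\eta\}$ is complete for the metric $\|u-v\|_{L^q_tL^r_x}$, by weak compactness. By Lemma \ref{lma:strichartz}, \eqref{eq:pointwise} and \eqref{eq:holder}, the Duhamel map $\Phi$ satisfies
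\[
\|D\Phi(u)\|_{L^q_tL^r_x}\le\eta+C\eta^{1+p},\qquad
\|\Phi(u)-\Phi(v)\|_{L^q_tL^r_x}\le C\eta^p\|u-v\|_{L^q_tL^r_x}
\]
on this set, so it has a fixed point $u$. Since $DF(u)\in L^2_tL^{2_*}_x$, Lemma \ref{lma:strichartz} shows that $u$ is continuous in $\Sigma$ and that $Du\in S$. By (1), these local solutions patch together to a maximal one.

(3) Otherwise there is $t_1\in(t_0,T_+)$ with $T_+-t_1\le1$ and $\|u\|_{Z([t_1,T_+))}\le\eta$. For $t_1<T<T_+$ we have
\[
\|Du\|_{S([t_1,T])}\lesssim\|u(t_1)\|_\Sigma+\eta^p\|Du\|_{S([t_1,T])} .
\]
Absorbing the last term and letting $T\uparrow T_+$, we find that $DF(u)\in N([t_1,T_+))$. By Lemma \ref{lma:strichartz}, $u(t)$ converges in $\Sigma$ as $t\uparrow T_+$. Then (2) extends $u$ past $T_+$, a contradiction.
\end{proof}

As in Ozawa \cite{Ozawa}, the Strichartz regularity of $u$ is enough to justify the conservation laws.

\begin{lma}[Conservation laws]\label{lma:conservation}
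Both $\|u(t)\|_2$ and $E(u(t))$ are constant on $(T_-,T_+)$.
\end{lma}

\begin{proof}
Since $F(u)$ is continuous in $L^{2_*}\subset\Sigma^*$, the solution is $C^1$ with values in $\Sigma^*$. Hence $\frac d{dt}\|u\|_2^2=2\im\langle Hu+F(u),u\rangle=0$.

For the energy, fix $[t_1,t_2]\subset(T_-,T_+)$. Put $G=F(u)$, which lies locally in time in $L^2_{t,x}$ because $2(1+p)=q$. Write $f_h(t)=h^{-1}\int_t^{t+h}f$ for time averages. Then $u_h$ is $C^1$ with values in $\Sigma$, and $i\partial_tu_h=Hu_h+G_h$. With $R^h=F(u_h)-G_h$, we get
\[
\tfrac d{dt}E(u_h)=2\re\langle i\partial_tu_h+R^h,\partial_tu_h\rangle=-2\im\langle R^h,Hu_h+G_h\rangle .
\]
For almost every $t$ we have $Hu_h\in L^2$, $Du_h\in L^{2^*}$ and $DR^h\in L^{2_*}$. Since $W^{1,2_*}\subset L^2$, we may integrate by parts after approximating $R^h$ by test functions. Thus
\[
E(u_h)\Big|_{t_1}^{t_2}=-\im\int_{t_1}^{t_2}\langle\nabla R^h,\nabla u_h\rangle+\langle xR^h,xu_h\rangle+2\langle R^h,G_h\rangle\,dt .
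\]
As $h\to0$, we have $u_h\to u$ in $C_t\Sigma\cap Z$, $Du_h\to Du$ in $L^2_tL^{2^*}_x$, and $G_h\to G$ in $L^2_{t,x}$. In particular, $R^h\to0$ in $L^2_{t,x}$. By \eqref{eq:pointwise} and \eqref{eq:holder}, $DR^h$ is bounded in $L^2_tL^{2_*}_x$, so it tends weakly to zero in that space. The right-hand side therefore tends to zero.
\end{proof}

The focusing case of the next lemma is the variational argument of Kenig and Merle \cite{KM}.

\begin{lma}[Energy trapping]\label{lma:trapping}
Let $u_0$ be as in Theorem \ref{thm:main}. For all $t\in(T_-,T_+)$,
\[
\|u(t)\|_\Sigma^2\le dE_0,\qquad0\le E_\Delta(u(t))\le E_0,
\]
and if $\mu=-1$, then $\|\nabla u(t)\|_2<\|\nabla W\|_2$.
\end{lma}

\begin{proof}
For $\mu=1$ this is immediate from Lemma \ref{lma:conservation}. Let $\mu=-1$ and $K=\|\nabla W\|_2^2$. The equation $\frac12\Delta W+W^{1+p}=0$ gives $\|W\|_{2^*}^{2^*}=K/2$, and so $E_\Delta(W)=K/d$. The function $W$ optimizes the Sobolev inequality \cite{Aubin,Talenti}. Hence, whenever $\|\nabla f\|_2^2\le K$,
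\[
\|f\|_{2^*}^{2^*}\le\tfrac K2\bigl(\|\nabla f\|_2^2/K\bigr)^{\frac d{d-2}}\le\tfrac12\|\nabla f\|_2^2,
\quad\text{and so}\quad E_\Delta(f)\ge\tfrac1d\|\nabla f\|_2^2 .
\]
Since $E_\Delta(u(t))\le E(u_0)\le E_0<K/d$, the quantity $\|\nabla u(t)\|_2^2$ never equals $K$. By \eqref{eq:threshold} and continuity, it stays below $K$. The displayed inequality now gives $E_\Delta(u(t))\ge0$ and $E(u(t))\ge\frac1d\|u(t)\|_\Sigma^2$.
\end{proof}

\section{The lens transform}\label{sec:lens}

\begin{lma}\label{lma:lens}
Let $u$ solve \eqref{eq:nls} on $[0,T]$, where $0<T\le\frac\pi4$. Put $b=\tan T\le1$, and define $w$ on $[0,b]\times\R^d$ by \eqref{eq:lens}. Then $w\in C([0,b];H^1)$, $w(0)=u(0)$, and $w$ solves \eqref{eq:w} in the Duhamel sense. Moreover,
\begin{equation}\label{eq:Z}
\|w\|_{Z([0,b])}=\|u\|_{Z([0,T])} .
\end{equation}
If $\sqrt2\,\|u(t)\|_\Sigma\le A$ on $[0,T]$, then $w$ and $e=\frac{is}{1+s^2}w$ satisfy
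\begin{equation}\label{eq:error}
\|\nabla w\|_{L^\infty([0,b];L^2)}\le A,\qquad\|\nabla e\|_{L^1([0,b];L^2)}\le\tfrac12Ab^2 .
\end{equation}
\end{lma}

\begin{proof}
Write $c=\cos t$, $s=\tan t$, $y=x/c$ and $m=c^{-\frac{d-2}2}e^{-\frac i2s|x|^2}$, so that $u=m\,w(s,y)$. Dilations and multiplication by $e^{i\theta|x|^2}$ are strongly continuous groups on $\Sigma$. Hence $w$ is continuous in $\Sigma\subset H^1$, and clearly $w(0)=u(0)$.

The change of variables is smooth, and $m$ is smooth and nowhere zero, so we may use the chain rule in the sense of distributions. Since $\partial_tc=-sc$, $\partial_ts=1+s^2=c^{-2}$ and $\partial_ty=sy$, we find
\begin{align*}
i\partial_tu&=m\Bigl[\,ic^{-2}\partial_sw+is\,y\cdot\nabla w+\tfrac{i(d-2)}2sw+\tfrac12(1+s^2)|x|^2w\Bigr],\\
\nabla u&=m\bigl[\,c^{-1}\nabla w-isxw\bigr],\\
\tfrac12\Delta u&=m\Bigl[\,\tfrac12c^{-2}\Delta w-is\,y\cdot\nabla w-\tfrac{id}2sw-\tfrac12s^2|x|^2w\Bigr],
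\end{align*}
where $\nabla$ and $\Delta$ act on $w$ in the variable $y$. Add the first and third lines and subtract $\frac12|x|^2u$. This gives
\[
(i\partial_t-H)u=mc^{-2}\Bigl[\,i\partial_sw+\tfrac12\Delta w-\frac{is}{1+s^2}\,w\Bigr].
\]
On the other hand, $|m|^p=c^{-2}$, so $F(u)=mc^{-2}F(w)$. Thus \eqref{eq:w} holds in distributions. Its right-hand side is continuous in $H^{-1}$, so the Duhamel formula holds as well.

The identity \eqref{eq:Z} follows from $|m|^q\,dx\,dt=c^{-d-2}\,dx\,dt=dy\,ds$. Finally, the formula for $\nabla u$ and the relation $|m|^2c^{-2}\,dx=dy$ give
\[
\|\nabla w(s)\|_2=\|\nabla u(t)+isxu(t)\|_2\le\sqrt{1+s^2}\,\|u(t)\|_\Sigma\le A .
\]
Therefore $\|\nabla e(s)\|_2\le As$, and \eqref{eq:error} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

With $\Lambda$ from Conjecture \ref{conj:free} and $\eps$ from Theorem \ref{thm:stability}, set
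\[
L=\Lambda(E_0)^{1/q},\qquad A=\sqrt{2dE_0},\qquad
\tau=\arctan\min\Bigl\{1,\sqrt{\eps(A,L+2)/A}\Bigr\}.
\]
These constants depend only on $d$, $\mu$ and $E_0$. Let $u$ be the maximal solution given by Proposition \ref{prop:lwp}.

\begin{prop}[Uniform short-time bound]\label{prop:short}
If $I\subset(T_-,T_+)$ is a compact interval with $|I|\le\tau$, then $\|u\|_{Z(I)}\le L+1$.
\end{prop}

\begin{proof}
By Lemmas \ref{lma:conservation} and \ref{lma:trapping}, every time translate of $u$ satisfies the hypotheses of Theorem \ref{thm:main}. We may therefore assume that $I$ has left endpoint $0$. Lemma \ref{lma:trapping} also shows that $\sqrt2\,\|u(t)\|_\Sigma\le A$, and that Conjecture \ref{conj:free} applies to $\phi=u(0)$. Let $v$ be the resulting global solution of \eqref{eq:free}, so that $\|v\|_{Z(\R)}\le L$.

The function $\zeta(T)=\|u\|_{Z([0,T])}$ is finite and continuous on $I$, and $\zeta(0)=0$. Suppose that $0<T\in I$ and $\zeta(T)\le L+2$. Let $w$ and $b=\tan T$ be as in Lemma \ref{lma:lens}. By that lemma and the choice of $\tau$, we have $w(0)=v(0)$ and, on $[0,b]$,
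\[
\|\nabla w\|_{L^\infty L^2}\le A,\qquad\|w\|_Z\le L+2,\qquad\|\nabla e\|_{L^1L^2}\le\eps(A,L+2).
\]
Theorem \ref{thm:stability} now yields
\[
\zeta(T)=\|w\|_{Z([0,b])}\le\|v\|_{Z(\R)}+1\le L+1 .
\]
So $\zeta$ takes no value in $(L+1,L+2]$. By continuity, $\zeta\le L+1$ on $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $T_+<\infty$, and take $t_0\in(T_-,T_+)$ with $T_+-t_0\le\tau$. Proposition \ref{prop:short} and monotone convergence give $\|u\|_{Z([t_0,T_+))}\le L+1$, contrary to Proposition \ref{prop:lwp}(3). The same argument for the solution $\overline{u(-t,x)}$ shows that $T_-=-\infty$. Uniqueness is Proposition \ref{prop:lwp}(1). Finally, a compact interval $I$ is covered by at most $1+|I|/\tau$ intervals of length $\tau$, whence
\[
S_I(u)\le(L+1)^q\,(1+|I|/\tau).\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

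This section is not needed for Theorem \ref{thm:main}. We construct solutions that stay near a concentrated copy of $W$ for many of its natural time units and then disperse. They imitate the threshold solution $W^-$ of Duyckaerts and Merle \cite{DM}.

Let $K=\|\nabla W\|_2^2$ and fix $L>0$. Put $A=\sqrt{2K}$, $\eps=\eps(A,L)$ and $b=\min\{1,\sqrt{\eps/A}\}$. Approximating $\alpha W$ with $\alpha$ slightly less than $1$, we find $\phi\in C_c^\infty(\R^d)$ such that
\[
\|\nabla(\phi-W)\|_2\le\tfrac\eps2,\qquad a^2<\|\nabla\phi\|_2^2<K,\qquad E_\Delta(\phi)<E_\Delta(W)=\tfrac Kd .
\]
Write $f_\lambda=\lambda^{-\frac{d-2}2}f(\cdot/\lambda)$. As $\lambda\to0$, we have $\|\phi_\lambda\|_2\to0$ and $E(\phi_\lambda)\to E_\Delta(\phi)$. For small $\lambda$, Theorem \ref{thm:main} therefore gives global solutions $u^\lambda$ with $u^\lambda(0)=\phi_\lambda$, and $\|u^\lambda\|_{Z([0,1])}$ is bounded uniformly in $\lambda$.

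We claim first that $\|u^\lambda\|_{Z([0,1])}>L$ for all small $\lambda$. If this fails for some $\lambda$, then by Lemmas \ref{lma:trapping} and \ref{lma:lens}, Theorem \ref{thm:stability} applies on $[0,b]$ to the lens transform of $u^\lambda$ and the datum $W_\lambda$. Since $W_\lambda$ is a stationary solution of \eqref{eq:free}, we obtain
\[
b\lambda^{-2}\|W\|_q^q=\|W_\lambda\|_{Z([0,b])}^q\le(L+1)^q,
\]
which is false for small $\lambda$.

Next, choose $t_\lambda\in[0,1]$ such that $\|u^\lambda(t_\lambda)\|_q$ is bounded as $\lambda\to0$. We have $\|u^\lambda(t_\lambda)\|_2=\|\phi_\lambda\|_2\to0$ and $2<2^*<q$, so $\|u^\lambda(t_\lambda)\|_{2^*}\to0$ by H\"older's inequality. Energy conservation then gives
\[
\|u^\lambda(t_\lambda)\|_\Sigma^2\to2E_\Delta(\phi)<\tfrac2dK<a^2 .
\]
Since $\|u^\lambda(0)\|_\Sigma>a$, for small $\lambda$ there is $t_*\in[0,1]$ with $\|u^\lambda(t_*)\|_\Sigma=a$. The solution $u=u^\lambda(t_*+\cdot)$ has energy less than $E_\Delta(W)$, and it satisfies $\|u(0)\|_\Sigma=a$ and $S_{[-1,1]}(u)>L^q$. As $L$ was arbitrary, the proposition follows.\qed

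\begin{thebibliography}{99}

\bibitem{Aubin} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. \textbf{11} (1976), 573--598.

\bibitem{Bourgain} J. Bourgain, \emph{Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc. \textbf{12} (1999), 145--171.

\bibitem{CarlesLens} R. Carles, \emph{Critical nonlinear Schr\"odinger equations with and without harmonic potential}, Math. Models Methods Appl. Sci. \textbf{12} (2002), 1513--1523.

\bibitem{CarlesHarm} R. Carles, \emph{Remarks on nonlinear Schr\"odinger equations with harmonic potential}, Ann. Henri Poincar\'e \textbf{3} (2002), 757--772.

\bibitem{CarlesTime} R. Carles, \emph{Nonlinear Schr\"odinger equation with time dependent potential}, Commun. Math. Sci. \textbf{9} (2011), 937--964.

\bibitem{Cazenave} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

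\bibitem{CW} T. Cazenave and F. B. Weissler, \emph{The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$}, Nonlinear Anal. \textbf{14} (1990), 807--836.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. \textbf{167} (2008), 767--865.

\bibitem{Dodson} B. Dodson, \emph{Global well-posedness and scattering for the focusing, cubic Schr\"odinger equation in dimension $d=4$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019), 139--180.

\bibitem{DM} T. Duyckaerts and F. Merle, \emph{Dynamic of threshold solutions for energy-critical NLS}, Geom. Funct. Anal. \textbf{18} (2009), 1787--1840.

\bibitem{Folland} G. B. Folland, \emph{Harmonic analysis in phase space}, Princeton Univ. Press, 1989.

\bibitem{HM} M. Hamouda and M. Majdoub, \emph{Energy scattering for the unsteady damped nonlinear Schr\"odinger equation}, arXiv:2311.14980.

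\bibitem{Jao} C. Jao, \emph{The energy-critical quantum harmonic oscillator}, Comm. Partial Differential Equations \textbf{41} (2016), 79--133. Section numbers refer to arXiv:1406.2289.

\bibitem{Jao2} C. Jao, \emph{Energy-critical NLS with potentials of quadratic growth}, arXiv:1411.4950.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KM} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. \textbf{166} (2006), 645--675.

\bibitem{KVfocus} R. Killip and M. Visan, \emph{The focusing energy-critical nonlinear Schr\"odinger equation in dimensions five and higher}, Amer. J. Math. \textbf{132} (2010), 361--424.

\bibitem{KVClay} R. Killip and M. Visan, \emph{Nonlinear Schr\"odinger equations at critical regularity}, in Evolution equations, Clay Math. Proc. 17, Amer. Math. Soc., 2013, 325--437.

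\bibitem{KVZ} R. Killip, M. Visan and X. Zhang, \emph{Energy-critical NLS with quadratic potentials}, Comm. Partial Differential Equations \textbf{34} (2009), 1531--1565.

\bibitem{Niederer} U. Niederer, \emph{The maximal kinematical invariance group of the harmonic oscillator}, Helv. Phys. Acta \textbf{46} (1973), 191--200.

\bibitem{Oh} Y.-G. Oh, \emph{Cauchy problem and Ehrenfest's law of nonlinear Schr\"odinger equations with potentials}, J. Differential Equations \textbf{81} (1989), 255--274.

\bibitem{Ozawa} T. Ozawa, \emph{Remarks on proofs of conservation laws for nonlinear Schr\"odinger equations}, Calc. Var. Partial Differential Equations \textbf{25} (2006), 403--408.

\bibitem{RV} E. Ryckman and M. Visan, \emph{Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$}, Amer. J. Math. \textbf{129} (2007), 1--60.

\bibitem{SuZhao} Q. Su and Z. Zhao, \emph{Scattering below the ground state for the three-dimensional focusing energy-critical NLS}, arXiv:2609.30228.

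\bibitem{Talenti} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. \textbf{110} (1976), 353--372.

\bibitem{TaoLens} T. Tao, \emph{A pseudoconformal compactification of the nonlinear Schr\"odinger equation and applications}, New York J. Math. \textbf{15} (2009), 265--282.

\bibitem{TV} T. Tao and M. Visan, \emph{Stability of energy-critical nonlinear Schr\"odinger equations in high dimensions}, Electron. J. Differential Equations \textbf{2005}, no. 118, 1--28.

\bibitem{TVZ} T. Tao, M. Visan and X. Zhang, \emph{The nonlinear Schr\"odinger equation with combined power-type nonlinearities}, Comm. Partial Differential Equations \textbf{32} (2007), 1281--1343.

\bibitem{Visan} M. Visan, \emph{The defocusing energy-critical nonlinear Schr\"odinger equation in higher dimensions}, Duke Math. J. \textbf{138} (2007), 281--374.

\bibitem{Zhang} X. Zhang, \emph{On the Cauchy problem of 3-D energy-critical Schr\"odinger equations with subcritical perturbations}, J. Differential Equations \textbf{230} (2006), 422--445.

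\end{thebibliography}

\end{document}
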